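\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Lipschitz stability for the CH equation]{A short proof of Lipschitz stability for the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q53, 35B35; Secondary: 26D10}
\keywords{Camassa--Holm equation, Lipschitz metric, conservative solution, Hardy inequality}

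\begin{abstract}
Carrillo, Grunert, and Holden showed that the conservative flow of the Camassa--Holm equation on the line is Lipschitz continuous in an explicit metric of Wasserstein type. We give a short proof of their theorem, for the same metric and for all initial data. The nonlocal terms are treated as solutions of first-order linear equations, and one Hardy inequality compares them all. The resulting growth rate is an absolute constant times one plus the larger of the two energies.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the dependence on the initial data of weak conservative solutions of the Camassa--Holm (CH) equation
\begin{equation}\label{eq:CH}
u_t+uu_x+p_x=0,\qquad \mu_t+(u\mu)_x=(u^3-2pu)_x,
\end{equation}
in which
\begin{equation*}
p(t,x)=\frac14\int_\Real e^{-|x-y|}\big(u^2(t,y)\,dy+d\mu(t,y)\big).
\end{equation*}
The state space $\cD$ consists of the pairs $(u,\mu)$ where $u\in H^1(\Real)$ and $\mu$ is a finite nonnegative Radon measure with absolutely continuous part $(u^2+u_x^2)\,dx$. The energy $C=\mu(\Real)$ is constant in time.

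The equation was derived in \cite{CH} as a model for shallow water waves. Its solutions can break, meaning that $u_x$ blows up while $u$ stays bounded \cite{CE}, and $\mu$ records the energy that concentrates when this happens. Global conservative solutions were constructed by Bressan and Constantin \cite{BC} and by Holden and Raynaud \cite{HR}; for uniqueness see \cite{BCZ}. As in \cite{CGH}, a conservative solution here means the solution of \cite{HR}, recalled in Theorem~\ref{thm:HR}.

The flow is discontinuous in $H^1$, so stability has to be measured differently. The distances in \cite{BF,GHR1,GHR2} are defined by minimizing over transport plans or relabelings. Carrillo, Grunert, and Holden found distances given by closed formulas, first for the Hunter--Saxton equation \cite{CGHhs} and then for the CH equation \cite{CGH}. Like the Wasserstein distance on the line \cite{Vil}, these compare pseudo-inverses of distribution functions.

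Let us recall the metric of \cite{CGH}. For $(u,\mu)\in\cD$ with $C>0$, the measure
\begin{equation*}
d\nu=(2p-u^2)\,dx+d\mu
\end{equation*}
is nonnegative and has mass $A^2$, where $A=\sqrt{2C}$. For $0<\eta<1$ put
\begin{equation}\label{eq:YUP}
\cY(\eta)=\sup\{x\mid \nu((-\infty,x))<A^2\eta\},\qquad
\cU=\frac{u\circ\cY}{A},\qquad \cP=\frac{p\circ\cY}{A^2}.
\end{equation}
In this normalization the scaled unknowns of \cite{CGH} are
\begin{equation*}
(\tilde\cY,\tilde\cU,\tilde\cP^{1/2})=(A\cY,A^2\cU,A^2\cP^{1/2}),
\end{equation*}
and they are set equal to zero when $C=0$. With $\norm{\,\cdot\,}$ the norm of $L^2(0,1)$, the distance is
\begin{multline*}
d((u_1,\mu_1),(u_2,\mu_2))\\
=\|\tilde\cY_1-\tilde\cY_2\|+\|\tilde\cU_1-\tilde\cU_2\|
+\|\tilde\cP_1^{1/2}-\tilde\cP_2^{1/2}\|+|A_1-A_2|.
\end{multline*}
We impose no moment condition, so the value $+\infty$ is allowed. The following is the main theorem of \cite{CGH}, with the dependence of the rate on the energies made explicit.

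\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa$ with the following property. For $j=1,2$, let $(u_j,\mu_j)$ be the weak conservative solution of \eqref{eq:CH} with initial data $(u_{j,0},\mu_{j,0})\in\cD$ and energy $C_j$. Then, for all $t\ge0$,
\begin{equation*}
d((u_1(t),\mu_1(t)),(u_2(t),\mu_2(t)))\le e^{\kappa(1+\max_jC_j)t}\,
d((u_{1,0},\mu_{1,0}),(u_{2,0},\mu_{2,0})).
\end{equation*}
\end{theorem}

The only earlier proof known to us is the original one. The functions $\cY$, $\cU$, $\cP^{1/2}$ solve transport equations with a nonlocal velocity and nonlocal sources. The obstacle is that $\cY_\eta$ is unbounded: one only knows that $\cP_j\cY_{j,\eta}\le\frac12$, and this says nothing about a mixed product such as $\cP_1\cY_{2,\eta}$. In \cite[Section~5 and Appendix~A]{CGH} the obstacle is overcome by splitting each integral according to the signs and relative sizes of its factors. This leads to a very large number of terms, for each of the three unknowns.

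We replace that analysis by two lemmas. The first says that the weighted mean $(\cP_2c_1+\cP_1c_2)/(\cP_1+\cP_2)$ of two coefficients $c_1,c_2$ gives a rule for subtracting products in which mixed terms never occur. The second is a Hardy inequality with weight $\cP_1+\cP_2$. It is applied to the differential equations in $\eta$ satisfied by the nonlocal terms, so that two integral kernels never have to be compared. One energy estimate then covers all three unknowns.

Several ingredients are taken from \cite{CGH}: the variables, the transport system, the one-sided potentials, the pointwise bounds in terms of $\cP$, and the plan of integrating by parts against a Lipschitz coefficient common to both solutions. Section~\ref{sec:one} derives what we need of this from scratch. The two lemmas are proved in Section~\ref{sec:tools}, and the theorem in Section~\ref{sec:lip}. The only result on the CH equation that we use without proof is the existence theorem of \cite{HR}.

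Throughout, $a\lesssim b$ means that $a\le Kb$ for an absolute constant $K$, and a prime denotes $\partial_\eta$. Relations involving derivatives hold almost everywhere.

\section{Change of variables: a single solution}\label{sec:one}

\subsection{Lagrangian coordinates}
Let $V$ be the space of bounded continuous functions on $\Real$ with derivative in $L^2(\Real)$, normed by $\|\phi\|_{L^\infty}+\|\phi_\xi\|_{L^2}$. The following is proved in \cite{HR}; the Lagrangian part is summarized in \cite[Section~2]{GHR2}.

\begin{theorem}[Holden--Raynaud]\label{thm:HR}
The conservative solution with data in $\cD$ and energy $C$ is given by $u(t,y(t,\xi))=U(t,\xi)$ and $\mu(t)=y(t,\cdot)_\#(H_\xi\,d\xi)$, where $(y-\mathrm{id},U,H)\in C^1([0,\infty);V\times H^1\times V)$ solves
\begin{equation}\label{eq:lag}
y_t=U,\qquad U_t=-Q,\qquad H_t=U^3-2PU.
\end{equation}
Here, with $h=U^2y_\xi+H_\xi$,
\begin{align*}
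P(\xi)&=\frac14\int_\Real e^{-|y(\xi)-y(\sigma)|}h(\sigma)\,d\sigma,\\
Q(\xi)&=-\frac14\int_\Real \operatorname{sign}(\xi-\sigma)\,e^{-|y(\xi)-y(\sigma)|}h(\sigma)\,d\sigma.
\end{align*}
For each $t$, the functions $y,U,H$ are Lipschitz in $\xi$, $H(-\infty)=0$, $H(\infty)=C$, and
\begin{equation}\label{eq:constraint}
y_\xi\ge0,\quad H_\xi\ge0,\quad \operatorname*{ess\,inf}_\xi\,(y_\xi+H_\xi)>0,\quad
y_\xi H_\xi=U^2y_\xi^2+U_\xi^2.
\end{equation}
\end{theorem}

Let $C>0$. The triple $(y,U/A,H/A^2)(t/A,\xi)$ has all these properties with energy $\frac12$, and it gives the same functions \eqref{eq:YUP} up to the change of time. In the next subsection we therefore take $C=\frac12$, that is, $A=1$.

\subsection{One-sided potentials}
From \eqref{eq:constraint} we read off
\begin{equation}\label{eq:elem}
U^2y_\xi\le H_\xi,\qquad 2|UU_\xi|\le H_\xi,\qquad U_\xi^2\le y_\xi H_\xi.
\end{equation}
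Let $I^+(\xi)=(-\infty,\xi)$ and $I^-(\xi)=(\xi,\infty)$, and define
\begin{equation*}
K^\pm\phi(\xi)=\int_{I^\pm(\xi)}e^{\pm(y(\sigma)-y(\xi))}\phi(\sigma)\,d\sigma.
\end{equation*}
The kernels decay exponentially because $y-\mathrm{id}$ is bounded. For bounded $\phi$ and bounded Lipschitz $\psi$ we have
\begin{equation}\label{eq:K}
\pm(K^\pm\phi)_\xi=\phi-y_\xi K^\pm\phi,\qquad K^\pm(\psi_\xi\pm y_\xi\psi)=\pm\psi.
\end{equation}
Put $D^\pm=\frac12K^\pm h=P\mp Q$ and $J=2Q+2H$. The first identity in \eqref{eq:K} gives $P_\xi=Qy_\xi$ and $Q_\xi=Py_\xi-\frac12h$, whence
\begin{equation}\label{eq:Jxi}
J_\xi=(2P-U^2)y_\xi+H_\xi,\qquad Q_\xi=(2P-U^2)y_\xi-\tfrac12J_\xi.
\end{equation}
Finally, let $B^\pm=K^\pm\beta^\pm$, where
\begin{equation}\label{eq:beta}
\beta^\pm=U\big(\tfrac12H_\xi-\tfrac16U^2y_\xi+D^\pm y_\xi\big)
=\tfrac12UJ_\xi+\big(\tfrac13U^3\mp UQ\big)y_\xi.
\end{equation}

\begin{lemma}\label{lem:lag}
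Let $C=\frac12$.
\begin{enumerate}
\item[(i)] We have $P>0$, $|Q|\le P$, $U^2\le2P\le\frac12$, and $P\to0$ as $|\xi|\to\infty$.
\item[(ii)] We have $\max(2Py_\xi,H_\xi)\le J_\xi$, and $J(t,\cdot)$ is an increasing, locally bi-Lipschitz map of $\Real$ onto $(0,1)$.
\item[(iii)] We have $|B^\pm|\le3P$.
\item[(iv)] For each $\xi$, the functions $J$ and $P$ are $C^1$ in $t$, with
\begin{equation*}
J_t=\tfrac23U^3-B^+-B^-,\qquad P_t=UQ+\tfrac12(B^+-B^-).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:elem}, $H_\xi\le h\le2H_\xi$. Hence $0<P\le\frac14$ and $|Q|\le P$, and $P\to0$ by dominated convergence. Applying $K^\pm$ to $h\ge U^2y_\xi\pm(U^2)_\xi$ gives $2D^\pm\ge U^2$, an argument going back to \cite{CE}. Thus $2P=D^++D^-\ge U^2$.

(ii) The inequality follows from \eqref{eq:Jxi}, \eqref{eq:elem}, and (i). With \eqref{eq:constraint}, it shows that the bounded function $J_\xi$ is locally bounded away from zero. By (i), $J(-\infty)=0$ and $J(\infty)=2C=1$.

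(iii) The first expression in \eqref{eq:beta}, together with $|U|\le1$ and $D^\pm y_\xi\le2Py_\xi\le J_\xi$, yields
\begin{equation*}
|\beta^\pm|\le\tfrac12H_\xi+\tfrac12\big(U^2+(D^\pm)^2\big)y_\xi\le\tfrac12h+\tfrac12D^\pm J_\xi.
\end{equation*}
Since $h\ge0$, we have $e^{\pm(y(\sigma)-y(\xi))}D^\pm(\sigma)\le D^\pm(\xi)$ for $\sigma\in I^\pm(\xi)$. As $J_\xi$ has integral one, $|B^\pm|\le D^\pm+\frac12D^\pm\le3P$.

(iv) Both $e^{\pm y}$ and $h=U^2+U^2(y_\xi-1)+H_\xi$ are $C^1$ functions of $t$ with values in $L^2(I^\pm(\xi))$. So $D^\pm$ is $C^1$ in $t$, and
\begin{equation*}
D^\pm_t=\tfrac12K^\pm(h_t\pm Uh)\mp UD^\pm.
\end{equation*}
Let $\psi=\frac23U^3-PU$. By \eqref{eq:lag}, $\frac12h_t=\psi_\xi-UQy_\xi$, and therefore
\begin{equation*}
\tfrac12(h_t\pm Uh)=\psi_\xi\pm y_\xi\psi\pm\beta^\pm.
\end{equation*}
Now \eqref{eq:K} gives $D^\pm_t=\pm(\psi+B^\pm-UD^\pm)$. Insert this in $2P=D^++D^-$ and $J=D^--D^++2H$.
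\end{proof}

\subsection{The system on the unit interval}
We now use $\eta=J(t,\xi)$ as the space variable. All the coefficients that we shall meet belong to the following class.

\begin{definition}
For a given solution at a given time, a Lipschitz function $c$ on $(0,1)$ is called \emph{tame} if $|c|\lesssim\cP$ and $|c'|\lesssim1$.
\end{definition}

Only a fixed finite list of such functions occurs, so the implied constants can be chosen once and for all.

\begin{proposition}\label{prop:system}
For every conservative solution with $A>0$ there are functions $\cQ$ and $\cB^\pm$ such that the following holds, with
\begin{equation*}
v=\tfrac23\cU^3-\cB^+-\cB^-,\qquad \cN=\cU\cQ+\tfrac12(\cB^+-\cB^-).
\end{equation*}
\begin{enumerate}
\item[(i)] At each time, $\cY,\cU,\cP,\cQ,\cB^\pm$ are locally Lipschitz in $\eta$, and
\begin{gather}
0<2\cP\le\min(\eta,1-\eta),\quad \cU^2\le2\cP,\quad|\cQ|\le\cP,\quad0\le2\cP\cY'\le1,\label{eq:bounds}\\
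\cP'=\cQ\cY',\qquad \cQ'=(2\cP-\cU^2)\cY'-\tfrac12,\label{eq:PQ}\\
\pm(\cB^\pm)'=\tfrac12\cU+\big(\tfrac13\cU^3\mp\cU\cQ-\cB^\pm\big)\cY'.\label{eq:B}
\end{gather}
\item[(ii)] The functions $\cP$, $\cQ$, $\cU^2$, $\cU^3$, $\cU\cQ$, $\cB^\pm$, $v$, and $\cN$ are tame.
\item[(iii)] Let $(f,g)$ be one of the pairs
\begin{equation}\label{eq:pairs}
(\cY,\cU),\qquad(\cU,-\cQ),\qquad\big(\cP^{1/2},\tfrac12\cN\cP^{-1/2}\big).
\end{equation}
Then $f$ is locally Lipschitz on $[0,\infty)\times(0,1)$, and
\begin{equation}\label{eq:transport}
f_t=A(g-vf'),\qquad |g|+\cP|f'|\lesssim1.
\end{equation}
In particular, $|f(t,\eta)-f(s,\eta)|\lesssim A|t-s|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the scaling described after Theorem~\ref{thm:HR}, we may assume that $A=1$. Since $y_\#(y_\xi\,d\xi)=dx$, we have $P=p\circ y$, and \eqref{eq:Jxi} gives $\nu=y_\#(J_\xi\,d\xi)$. Thus $\nu$ is the image of Lebesgue measure on $(0,1)$ under the continuous nondecreasing map $y\circ J^{-1}$, which is therefore its pseudo-inverse. Consequently
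\begin{equation*}
(\cY,\cU,\cP)=(y,U,P)\circ J^{-1},\quad\text{and we set}\quad(\cQ,\cB^\pm)=(Q,B^\pm)\circ J^{-1}.
\end{equation*}

(i) Divide the formulas for $P_\xi$, $Q_\xi$, and $B^\pm_\xi$ by $J_\xi$ to get \eqref{eq:PQ} and \eqref{eq:B}. The last three bounds in \eqref{eq:bounds} come from Lemma~\ref{lem:lag}. They imply $|\cP'|\le\frac12$, and the first bound follows since $\cP$ tends to zero at both endpoints.

(ii) Each function is bounded by a multiple of $\cP$, by \eqref{eq:bounds} and Lemma~\ref{lem:lag}(iii). From \eqref{eq:elem} and $H_\xi\le J_\xi$ we get $2|\cU\cU'|\le1$ and $(\cU')^2\le\cY'$, so that $\cP|\cU'|\le1$. Together with (i), this bounds all the derivatives.

(iii) The bound in \eqref{eq:transport} follows from the bounds just obtained. By \eqref{eq:lag} and Lemma~\ref{lem:lag}(iv), the curve $s\mapsto J(s,\xi)$ has velocity $v$, and along it $f$ and $\cP$ have derivatives $g$ and $\cN$. These three functions are bounded. So if $\eta=J(t,\xi)$ and $\bar\eta=J(s,\xi)$, then $|\bar\eta-\eta|\lesssim|s-t|$ and
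\begin{equation*}
|\phi(s,\eta)-\phi(t,\eta)|\lesssim|\phi(s,\eta)-\phi(s,\bar\eta)|+|s-t|\qquad\text{for }\phi\in\{\cP,f\}.
\end{equation*}
Taking $\phi=\cP$ shows that $\cP$ is Lipschitz in $(t,\eta)$. Hence $|f'|\lesssim1/\cP$ is locally bounded in $(t,\eta)$, and taking $\phi=f$ shows that $f$ is locally Lipschitz. At every point where $f$ is differentiable, the chain rule along the curve through that point gives $f_t+vf'=g$. Finally, $|vf'|\lesssim\cP|f'|\lesssim1$, which proves the last assertion.
\end{proof}

\begin{remark}
For the peakon $u=\frac12e^{-|x-t/2|}$ one has $A=1$ and, for $\eta\le\frac12$,
\begin{equation*}
\cY=\tfrac t2+\ln(2\eta),\qquad\cU=\eta,\qquad\cP=\tfrac12\eta(1-\eta),\qquad v=\eta(\eta-\tfrac12).
\end{equation*}
The operator $\partial_\eta+\cY'$ in \eqref{eq:B} is then $\partial_\eta+1/\eta$. This is why a Hardy inequality is the appropriate tool.
\end{remark}

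\section{Two solutions: a weighted mean and a Hardy inequality}\label{sec:tools}

Consider two solutions with positive energies at a fixed time. An index $j\in\{1,2\}$ indicates the solution to which a quantity belongs, and tameness of $c_j$ refers to $\cP_j$. We write
\begin{equation*}
[c]=c_1-c_2,\qquad \Pi=\cP_1+\cP_2,\qquad k=\frac{\cP_1\cY_1'+\cP_2\cY_2'}{\Pi}.
\end{equation*}
By \eqref{eq:bounds} and \eqref{eq:PQ},
\begin{equation}\label{eq:Pi}
\Pi\le\min(\eta,1-\eta),\quad 0\le k\Pi\le1,\quad|\Pi'|\le k\Pi,\quad(\cQ_1+\cQ_2)'\le2k\Pi-1.
\end{equation}
The first inequality disposes of all boundary terms. Indeed, $1/\Pi$ is not integrable near either endpoint, so for a continuous function $\Phi$ on $(0,1)$,
\begin{equation}\label{eq:boundary}
\Phi/\Pi\in L^1(0,1)\quad\Longrightarrow\quad\liminf_{\eta\to0}|\Phi|=\liminf_{\eta\to1}|\Phi|=0.
\end{equation}

\begin{lemma}\label{lem:mean}
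Let $c_1,c_2$ be tame, and put $c_*=(\cP_2c_1+\cP_1c_2)/\Pi$. Then $|c_*|\lesssim\min(\cP_1,\cP_2)$ and $|c_*'|\lesssim1$. Moreover, for any $\phi_1,\phi_2$,
\begin{equation}\label{eq:product}
c_1\phi_1-c_2\phi_2=c_*(\phi_1-\phi_2)+\frac{[c]}{\Pi}\,(\cP_1\phi_1+\cP_2\phi_2).
\end{equation}
\end{lemma}

\begin{proof}
We have $|c_*|\lesssim\cP_1\cP_2/\Pi\le\min(\cP_1,\cP_2)$. The derivative
\begin{equation*}
c_*'=\frac{\cP_2c_1'+\cP_1c_2'}{\Pi}+\frac{[c]}{\Pi}\,\frac{\cP_1\cP_2'-\cP_2\cP_1'}{\Pi}
\end{equation*}
is bounded because $|[c]|\lesssim\Pi$ and $|\cP_j'|\le\frac12$. To verify \eqref{eq:product}, compare the coefficients of $\phi_1$ and $\phi_2$.
\end{proof}

The next proof follows the classical integration by parts argument for Hardy's inequality (see \cite{OK} for the general theory), with a multiplier built from the two solutions.

\begin{lemma}\label{lem:hardy}
Let $\gamma\in\{\frac12,1\}$, and let $w$ be locally Lipschitz on $(0,1)$ with $\Pi^{-\gamma}w\in L^2(0,1)$. Then, for either sign,
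\begin{equation*}
\norm{\Pi^{-\gamma}w}\le10\norm{\Pi^{1-\gamma}(\pm w'+kw)}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $q=(\cQ_1+\cQ_2)/\Pi$. Then $|q|\le1$, and by \eqref{eq:Pi},
\begin{equation*}
q'=\frac{(\cQ_1+\cQ_2)'-q\Pi'}{\Pi}\le3k-\frac1\Pi.
\end{equation*}
The multiplier $m=\Pi^{1-2\gamma}(4\pm q)$ lies between $3\Pi^{1-2\gamma}$ and $5\Pi^{1-2\gamma}$. Hence
\begin{equation*}
\pm m'=\pm(1-2\gamma)\frac{\Pi'}{\Pi}\,m+\Pi^{1-2\gamma}q'\le2km-\Pi^{-2\gamma}.
\end{equation*}
With $r=\pm w'+kw$, this gives
\begin{equation*}
\Pi^{-2\gamma}w^2\le(2km\mp m')w^2=2mwr\mp(mw^2)'.
\end{equation*}
By \eqref{eq:boundary} with $\Phi=mw^2$, there are intervals exhausting $(0,1)$ over which the integrals of $(mw^2)'$ tend to zero. We conclude that
\begin{equation*}
\norm{\Pi^{-\gamma}w}^2\le2\int_0^1m|wr|\,d\eta\le10\norm{\Pi^{-\gamma}w}\norm{\Pi^{1-\gamma}r}.\qedhere
\end{equation*}
\end{proof}

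\section{Lipschitz estimates: proof of the main theorem}\label{sec:lip}

Let $d(t)$ be the distance between the two solutions at time $t$. If $d(0)=\infty$, or if both solutions vanish, there is nothing to prove. So let $d(0)<\infty$ and $A:=A_1\ge A_2$ with $A>0$. Until the last step we also assume that $A_2>0$. Put $\lambda=A_2/A$ and
\begin{gather*}
z_Y=\cY_1-\lambda\cY_2,\qquad z_U=\cU_1-\lambda^2\cU_2,\qquad z_P=\cP_1^{1/2}-\lambda^2\cP_2^{1/2},\\
\rho=\norm{z_Y}+\norm{z_U}+\norm{z_P}+(1-\lambda).
\end{gather*}
Then
\begin{equation}\label{eq:d}
d=A\norm{z_Y}+A^2\norm{z_U}+A^2\norm{z_P}+A(1-\lambda)\ge\min(A,A^2)\,\rho.
\end{equation}
By the last assertion of Proposition~\ref{prop:system}, the three norms are finite for all $t$ and Lipschitz in $t$. Since $\cU_2$ and $\cP_2$ are bounded, we also have
\begin{equation}\label{eq:UP}
\norm{[\cU]}+\|[\cP^{1/2}]\|\lesssim\rho.
\end{equation}

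\subsection{Lipschitz estimates for the nonlocal terms}
In this subsection the time is fixed. The nonlocal terms all solve equations of one form, and the next lemma compares the solutions of such equations.

\begin{lemma}\label{lem:compare}
Let $\gamma\in\{\frac12,1\}$. For $j=1,2$, let $T_j$ and $b_j$ be tame, let $a_j$ be bounded, and suppose that, with the same sign for both $j$,
\begin{equation*}
\pm T_j'=a_j+(b_j-T_j)\cY_j'.
\end{equation*}
Then
\begin{equation*}
\norm{\Pi^{-\gamma}[T]}\lesssim\rho+\norm{[a]}+\norm{\Pi^{-\gamma}[b]}.
\end{equation*}
\end{lemma}

\begin{proof}
Subtract the two equations and apply \eqref{eq:product} with $c_j=b_j-T_j$ and $\phi_j=\cY_j'$. Since $[\cY]=z_Y-(1-\lambda)\cY_2$, we obtain
\begin{equation*}
\pm[T]'+k[T]=[a]+k[b]-(1-\lambda)c_*\cY_2'+c_*z_Y'.
\end{equation*}
The distance does not control $z_Y'$. We remove this term by passing to $w=[T]\mp c_*z_Y$, a substitution similar to Alinhac's good unknown \cite{Al}. It satisfies
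\begin{equation*}
\pm w'+kw=[a]+k[b]-(1-\lambda)c_*\cY_2'-(c_*'\pm kc_*)z_Y.
\end{equation*}
By Lemma~\ref{lem:mean}, \eqref{eq:bounds}, and \eqref{eq:Pi}, the functions $c_*\cY_2'$, $c_*'$, and $kc_*$ are bounded by an absolute constant, and $k\le1/\Pi$. Therefore
\begin{equation*}
\Pi^{1-\gamma}|\pm w'+kw|\lesssim|[a]|+\Pi^{-\gamma}|[b]|+(1-\lambda)+|z_Y|.
\end{equation*}
Moreover, $\Pi^{-\gamma}|[T]|\lesssim1$ and $\Pi^{-\gamma}|w-[T]|\lesssim|z_Y|$. Thus $\Pi^{-\gamma}w\in L^2(0,1)$, and Lemma~\ref{lem:hardy} gives the claim.
\end{proof}

\begin{lemma}\label{lem:coeff}
For each of the pairs $(f,g)$ in \eqref{eq:pairs},
\begin{equation*}
\norm{\Pi^{-1}[v]}+\norm{[g]}\lesssim\rho.
\end{equation*}
\end{lemma}

\begin{proof}
Since $|\cU_j|+\cP_j^{1/2}\lesssim\Pi^{1/2}$, it follows from \eqref{eq:UP} that
\begin{equation*}
\|\Pi^{-1/2}[\cP]\|+\|\Pi^{-1/2}[\cU^2]\|+\|\Pi^{-1}[\cU^3]\|\lesssim\rho.
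\end{equation*}
By \eqref{eq:PQ}, the function $T=\cP-\cQ$ solves $T'=\frac12+(\cU^2-\cP-T)\cY'$. Lemma~\ref{lem:compare} with $\gamma=\frac12$ gives $\|\Pi^{-1/2}[T]\|\lesssim\rho$, and so
\begin{equation}\label{eq:Qdiff}
\|\Pi^{-1/2}[\cQ]\|\lesssim\rho.
\end{equation}
From $[\cU\cQ]=\cQ_1[\cU]+\cU_2[\cQ]$ we now get $\|\Pi^{-1}[\cU\cQ]\|\lesssim\rho$. Lemma~\ref{lem:compare} with $\gamma=1$, applied to \eqref{eq:B}, then gives $\|\Pi^{-1}[\cB^\pm]\|\lesssim\rho$. Hence
\begin{equation*}
\|\Pi^{-1}[v]\|+\|\Pi^{-1}[\cN]\|\lesssim\rho.
\end{equation*}

The sources $g=\cU$ and $g=-\cQ$ are covered by \eqref{eq:UP} and \eqref{eq:Qdiff}. For the third source, $\cN_j=2\cP_j^{1/2}g_j$ yields
\begin{equation*}
(\cP_1^{1/2}+\cP_2^{1/2})\,[g]=[\cN]-(g_1+g_2)[\cP^{1/2}].
\end{equation*}
As $|g_j|\lesssim\cP_j^{1/2}$ and $\cP_1^{1/2}+\cP_2^{1/2}\ge\Pi$, we get $|[g]|\lesssim\Pi^{-1}|[\cN]|+|[\cP^{1/2}]|$, which completes the proof.
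\end{proof}

\subsection{Lipschitz estimates for $\cY$, $\cU$, and $\cP^{1/2}$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z$ be one of $z_Y,z_U,z_P$. Then $z=f_1-\lambda^nf_2$, where $(f,g)$ is the corresponding pair in \eqref{eq:pairs} and $n\in\{1,2\}$. By \eqref{eq:transport},
\begin{equation*}
A^{-1}z_t=(g_1-v_1f_1')-\lambda^{n+1}(g_2-v_2f_2').
\end{equation*}
Use \eqref{eq:product} with $c_j=v_j$, $\phi_1=f_1'$, and $\phi_2=\lambda^nf_2'$. This gives $z_t=A(r-v_*z')$, where
\begin{equation*}
r=g_1-\lambda^{n+1}g_2-\lambda^n(1-\lambda)v_2f_2'-\frac{[v]}{\Pi}\,(\cP_1f_1'+\lambda^n\cP_2f_2').
\end{equation*}
The functions $g_2$, $v_2f_2'$, and $\cP_jf_j'$ are bounded by an absolute constant. Hence $\norm{r}\lesssim\rho$ by Lemma~\ref{lem:coeff}.

By Lemma~\ref{lem:mean}, the functions $v_*z'$, $v_*'$, and $v_*/\Pi$ are bounded as well. We may therefore integrate $v_*(z^2)'$ by parts, and \eqref{eq:boundary} with $\Phi=v_*z^2$ shows that there are no boundary terms. Since $z_t$ is bounded, we find for almost every $t$ that
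\begin{equation*}
\frac{d}{dt}\norm{z}^2=2\int_0^1zz_t\,d\eta=A\int_0^1(2zr+v_*'z^2)\,d\eta\lesssim A\rho\norm{z}.
\end{equation*}
The derivative of the Lipschitz function $t\mapsto\norm{z}$ vanishes almost everywhere on its zero set. Thus, for almost every $t$,
\begin{equation}\label{eq:growth}
\frac{d}{dt}\norm{z}\lesssim A\rho.
\end{equation}

If $A_2=0$, we take $\lambda=0$ and $z=f_1$. Then \eqref{eq:d} remains valid, and \eqref{eq:growth} is immediate from $|z_t|\lesssim A$ and $\rho\ge1$.

In all cases, \eqref{eq:d} and \eqref{eq:growth} show that the Lipschitz function $d(t)$ satisfies
\begin{equation*}
\frac{d}{dt}\,d(t)\lesssim A(A+A^2)\rho\le(1+A)\max(1,A)\,d(t)\le2(1+A^2)\,d(t)
\end{equation*}
almost everywhere. Since $A^2=2\max_jC_j$, Gronwall's lemma completes the proof.
\end{proof}

\end{document}
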